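\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\title{The extinction time of the partner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partner model is an SIS epidemic on $N$ individuals in which infection passes only within monogamous partnerships that form and dissolve at random. We find the asymptotic law of its extinction time for every sequence of initial configurations and every sequence of transmission rates with a positive finite limit. The phase transition has a window of width $N^{-1/2}$. From a large initial infection the limit law is Gumbel below the window, the hitting time of a diffusion inside it, and exponential above it. We identify the exponential growth rate of the mean throughout the supercritical phase. On an interval of rates above the critical value we prove a formula $KN^{-1/2}e^{NU}$ for the mean, valid down to the edge of the window. The proofs use a branching process, a logistic equation and a local solution of the Hamilton--Jacobi equation.
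\end{abstract}

\section{Introduction}

An SIS epidemic in a finite population always dies out, so its phase transition has to be read from the time that this takes. For the contact process on the complete graph, this time is well understood. Andersson and Djehiche \cite{AD} treated fixed infection rates, Dolgoarshinnykh and Lalley \cite{DL} found the diffusion limit in the critical window, and Brightwell, House and Luczak \cite{BHL} proved a Gumbel law everywhere below the window. Foxall \cite{Flog} completed the picture for all sequences of rates and initial values. In that model the number of infectious sites is a birth and death chain, and the supercritical results rest on exact formulas for such chains.

The \emph{partner model} of Foxall, Edwards and van den Driessche \cite{FED} replaces the fixed contacts by partnerships that change in time. Those authors found a basic reproduction number $R_0$. They proved that extinction takes time $O(\log N)$ when $R_0<1$, and at least $e^{\gamma N}$, from a positive density of infection, when $R_0>1$. For $R_0=1$, Foxall \cite{Fcrit} showed that the time is of order $\sqrt N$. Basak, Durrett and Foxall \cite{BDF} then obtained its limit law, assuming that the proportion of singles starts near equilibrium. To our knowledge no limit law has been proved for $R_0\ne1$, and rates that approach the critical value have not been studied.

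The partner model is a four-dimensional chain that is not reversible. For supercritical population processes in several dimensions, there are exponential bounds on the mean extinction time \cite{CCM} and logarithmic asymptotics from large deviations theory \cite{FW,BP}. Asymptotics that include the prefactor have been found for birth and death processes with a special structure \cite{BC} and, by a formal expansion, under asymptotic reversibility conditions \cite{Cl}. These conditions fail here, since some jumps have no reverse.

Here we determine the law of the extinction time of the partner model in all three phases, with no assumption on the initial configuration. Near the critical value we also obtain the prefactor of the mean. The substitute for an exact formula is a change of coordinate, constructed from a centre-stable manifold, in which the chain behaves as a one-dimensional process even at the level of large deviations.

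\section{Statement of main results}\label{secmain}

Each of $N$ sites is healthy or infectious, and is single or has exactly one partner. Each pair of singles forms a partnership at rate $r_+/N$, and each partnership ends at rate $r_-$. An infectious site recovers at rate $1$ and infects its partner at rate $\lambda$. Let $V_t$ be the set of infectious sites and $y_t$ the proportion of singles. Let $X_t=(I_t,\mathit{SI}_t,\mathit{II}_t)$ count the infectious singles and the pairs with one and with two infectious members. The \emph{extinction time} is $\tau=\inf\{t:X_t=0\}$.

The rates $r_\pm>0$ are fixed. The rate $\lambda=\lambda_N$ may depend on $N$, with $\lambda_N\to\lambda_\infty\in(0,\infty)$, and the initial configuration is arbitrary subject to $V_0\neq\emptyset$. We usually suppress $N$ from the notation.

Let $y(t)$ solve $y'=r_-(1-y)-r_+y^2$ with $y(0)=y_0$, let $y^*\in(0,1)$ be the equilibrium of this equation, and put $\rho=r_+y^*$. We use the coordinates
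\[
z_t=(\eta_t,x_t)=(y_t-y^*,\,X_t/N).
\]
While the infection is sparse, $X_t$ should resemble the three-type branching process $B_t$ with $B_0=X_0$ in which a particle of
\begin{itemize}
\item type 1 dies at rate $1$ and becomes type 2 at rate $r_+y(t)$,
\item type 2 dies at rate $1$, becomes type 1 at rate $r_-$ and becomes type 3 at rate $\lambda$,
\item type 3 becomes type 2 at rate $2$ and splits into two of type 1 at rate $r_-$.
\end{itemize}
When $y_0=y^*$ the mean of $B_t$ is $e^{tA}X_0$, where
\[
A=\begin{pmatrix}-(1+\rho)&r_-&2r_-\\ \rho&-(1+\lambda+r_-)&2\\ 0&\lambda&-(2+r_-)\end{pmatrix}.
\]
Let $\mu$ be the Perron eigenvalue of $A$, and let $h$ and $v$ be the positive left and right eigenvectors with $h_1=1$ and $h\cdot v=1$. The sign of $\mu$ is that of $R_0-1$. So $\mu$ vanishes at the critical value $\lambda_c$, which is finite exactly when $r_+>1+1/r_-$ \cite{FED}. Near $\lambda_c$, $\mu$ is asymptotically a positive multiple of $\lambda-\lambda_c$. Define
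\begin{equation}\label{consts}
\alpha=r_+v_1^2(h_2-h_3/2),\qquad \beta=r_-v_3,\qquad H=\lim_{t\to\infty}e^{-\mu t}\,\EE[h\cdot B_t].
\end{equation}
The number $H$ is the effective size of the initial infection. It is of order $|V_0|$, and equals $h\cdot X_0$ if $y_0=y^*$.

Heuristically, near $\lambda_c$ the variable $Y=h\cdot X$ has drift $\mu Y-\alpha Y^2/N$ and variance $2\beta Y$ per unit time. The three terms balance when $Y$ is of order $\sqrt N$ and $\mu$ is of order $N^{-1/2}$. This suggests that the phase is decided by $\sqrt N\mu$, and our three theorems correspond to its three possible behaviours. Every sequence of rates and configurations has a subsequence to which one of them applies.

For $\mu<0$, let $\kappa=\lim_{t\to\infty}e^{-\mu t}\PP(B_t\ne0)$, computed with $B_0=(1,0,0)$ and $y_0=y^*$. If $\lambda_\infty<\lambda_c$, let $\Gamma(\bar z)=\lim_{t\to\infty}e^{-\mu t}h\cdot x(t)$, computed at $\lambda_\infty$ along the solution of the mean-field equations \eqref{mfe} started from $\bar z$.

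\begin{theorem}\label{thmsub}
Suppose $\sqrt N\mu\to-\infty$.
\begin{itemize}
\item If $H=o(N|\mu|)$, then
\begin{equation}\label{bpapprox}
\sup_{t\ge0}\,\bigl|\PP(\tau\le t)-\PP(B_t=0)\bigr|\to0.
\end{equation}
\item If $|\mu|H\to\infty$, then $\PP\bigl(|\mu|\tau-\log(\kappa\Lambda)\le s\bigr)\to\exp(-e^{-s})$ for $s\in\RR$, where
\[
\Lambda=\begin{cases}H\big/\bigl(1+\alpha H/(N|\mu|)\bigr)&\text{if $\lambda_\infty=\lambda_c$ or $x_0\to0$,}\\[2pt] N\Gamma(\bar z)&\text{if $\lambda_\infty<\lambda_c$ and $z_0\to\bar z=(\bar\eta,\bar x)$ with $\bar x\ne0$.}\end{cases}
\]
\end{itemize}
Moreover, $\kappa\sim|\mu|/\beta$ as $\lambda\uparrow\lambda_c$.
\end{theorem}

For example, suppose $|V_0|\ge\eps N$. For fixed $\lambda<\lambda_c$ the time is $|\mu|^{-1}\log N+O(1)$ in probability, which gives the best constant in the bound of \cite{FED}. If $\lambda_\infty=\lambda_c$, the centring is $\log(N\mu^2/(\alpha\beta))$.

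\begin{theorem}\label{thmcrit}
Suppose $\sqrt N\mu\to a\in\RR$ and $H/\sqrt N\to u\in[0,\infty]$. Then $\tau/\sqrt N$ converges in law to the hitting time $T_{a,u}$ of $0$ for the diffusion
\[
dZ=(aZ-\alpha Z^2)\,dt+\sqrt{2\beta Z}\,dW,\qquad Z_0=u,
\]
with $\alpha,\beta$ evaluated at $\lambda_c$. If $u=0$, then \eqref{bpapprox} also holds.
\end{theorem}

Here $T_{a,\infty}$ is the increasing limit in law of $T_{a,u}$ as $u\to\infty$, and is finite almost surely \cite{Lam}. The case $\lambda_N\equiv\lambda_c$, under further conditions on the initial configuration, is due to \cite{BDF}.

Let $p_N$ be the probability that $B$ survives forever. Let $m_N$ be the mean of $\tau$ when every site is initially single and infectious.

\begin{theorem}\label{thmsup}
Suppose $\sqrt N\mu\to\infty$.
\begin{itemize}
\item We have $\EE\tau=(p_N+o(1))m_N$ and
\[
\sup_{t\ge0}\,\bigl|\PP(\tau>t)-\PP(B_t\ne0)\,e^{-t/m_N}\bigr|\to0.
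\]
In particular, if $\mu H\to\infty$, then $\tau/m_N$ converges in law to an exponential variable of mean $1$.
\item If $\lambda_\infty>\lambda_c$, then $N^{-1}\log m_N\to U(\lambda_\infty)\in(0,\infty)$, where $U$ is the minimal cost defined in \eqref{Udef}.
\item There are $\lambda_1>\lambda_c$ and a continuous positive function $K$ on $(\lambda_c,\lambda_1]$, depending only on $r_\pm$, such that if $\lambda_N\le\lambda_1$ then
\begin{equation}\label{EK}
m_N\sim K(\lambda_N)\,N^{-1/2}\,e^{NU(\lambda_N)}.
\end{equation}
As $\lambda\downarrow\lambda_c$, $U=\mu^2/(2\alpha\beta)+O(\mu^3)$ and $K\sim\sqrt{2\pi\alpha\beta}\,\mu^{-2}$.
\end{itemize}
\end{theorem}

Thus for $N^{-1/2}\ll\mu\ll N^{-1/3}$ the mean is explicit:
\[
m_N\sim\sqrt{2\pi\alpha\beta/N}\;\mu^{-2}\exp\bigl(N\mu^2/(2\alpha\beta)\bigr).
\]
With $\alpha=\beta=1$, our near-critical formulas become those of \cite{BHL,Flog} for the complete graph. One question is left open. We do not prove \eqref{EK} for $\lambda>\lambda_1$. There we have the limit law and the exponent, but we know $m_N$ only up to a factor $e^{o(N)}$.

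Section~\ref{secmf} collects facts about the mean-field equations. In Section~\ref{secmicro} we compare $X$ with $B$, and in Section~\ref{seclog} we derive the logistic limit near $\lambda_c$. Theorems~\ref{thmsub} and~\ref{thmcrit} are proved in Section~\ref{secsub}, and Theorem~\ref{thmsup} in Section~\ref{secsup}.

\section{Mean-field equations}\label{secmf}

We write $|\cdot|$ for the $\ell^1$ norm, $e_1,e_2,e_3$ for the unit vectors of $\RR^3$, and $\mu_+=\max(\mu,0)$. The constants $C,c>0$, and those implied by $O$ and $\asymp$, are uniform for $\lambda$ in compact subsets of $(0,\infty)$. We pass to subsequences freely. Since the initial configurations form an arbitrary sequence, our limit statements are uniform over them, and can be applied to random states through the Markov property.

The chain $z_t$ lives in the polytope $\cP$ on which $x_1,x_2,x_3$, $s=y-x_1$ and $\mathit{ss}=(1-y)/2-x_2-x_3$ are nonnegative. Its $k$th transition is a jump by $\ell_k/N$ at rate $Nq_k(z)+\hat q_k(z)$, as follows:
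\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
k&\ell_k&q_k&k&\ell_k&q_k\\\hline
1&(0,-1,0,0)&x_1&6&(0,0,1,-1)&2x_3\\
2&(-2,0,0,0)&r_+s^2/2&7&(0,0,-1,1)&\lambda x_2\\
3&(-2,-1,1,0)&r_+sx_1&8&(2,0,0,0)&r_-\mathit{ss}\\
4&(-2,-2,0,1)&r_+x_1^2/2&9&(2,1,-1,0)&r_-x_2\\
5&(0,0,-1,0)&x_2&10&(2,2,0,-1)&r_-x_3
\end{array}
\]
Here $\hat q_2=-r_+s/2$, $\hat q_4=-r_+x_1/2$ and the other $\hat q_k$ vanish. Let $L$ be the generator. The mean-field equations $z'=b(z):=\sum_kq_k(z)\ell_k$ are
\begin{equation}\label{mfe}
\eta'=-\bigl(r_+(y+y^*)+r_-\bigr)\eta,\qquad x'=Ax+r_+\eta x_1(e_2-e_1)-r_+x_1^2(e_2-e_3/2).
\end{equation}
In particular,
\begin{equation}\label{hdrift}
(h\cdot x)'=\mu\,h\cdot x+r_+(h_2-1)\eta x_1-r_+(h_2-h_3/2)x_1^2.
\end{equation}
By Kurtz's theorem \cite[Chapter 11]{EK}, $z_t$ stays within $o(1)$ of the solution of \eqref{mfe}, in probability, on bounded time intervals. For $\lambda>\lambda_c$ there is a unique endemic equilibrium $z^*=(0,x^*)$. It lies in the interior of $\cP$, depends continuously on $\lambda$ and tends to $0$ as $\lambda\downarrow\lambda_c$ \cite[Sections 4 and 5]{FED}.

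Transitions 2 and 8 do not change $x$, and the others have rate $O(N|x|)$. Put $\omega_2=\omega_8=|x|$ and $\omega_k=1$ otherwise, so that
\begin{equation}\label{omega}
\sum_k(q_k+|\hat q_k|)\,\omega_k=O(|x|).
\end{equation}
If $f$ is $C^4$ and constant on $\{x=0\}$, its first three derivatives in the direction $\ell_k$ are $O(\omega_k)$. So $Lf=b\cdot\nabla f+O(|x|/N)$, and the predictable quadratic variation of $f(z_t)$ grows at rate $N^{-1}\sum_kq_k(\ell_k\cdot\nabla f)^2+O(|x|/N^2)$. For $f=h\cdot x$, the part of this sum that is linear in $z$ is
\begin{align*}
Q_0(x)={}&x_1\bigl[1+\rho(h_2-1)^2\bigr]+x_2\bigl[h_2^2+r_-(1-h_2)^2+\lambda(h_3-h_2)^2\bigr]\\
&+x_3\bigl[2(h_2-h_3)^2+r_-(2-h_3)^2\bigr].
\end{align*}

\begin{lemma}\label{eigen}
We have $h_2<h_3<2h_2$. Hence $\alpha>0$, $\mu'(\lambda)=v_2(h_3-h_2)>0$, and $Q_0(x)\asymp|x|$ for $x\ge0$. At $\lambda_c$, $Q_0(v)=2\beta$. As $\lambda\downarrow\lambda_c$, $x^*/\mu\to v/\alpha$.
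\end{lemma}

\begin{proof}
The last two coordinates of $hA=\mu h$ give
\[
(\mu+2+r_-+\lambda)(h_3-h_2)=r_-+h_2,\qquad(\mu+2+r_-+2\lambda)(2h_2-h_3)=2\lambda h_2,
\]
and $\mu$ exceeds the diagonal entry $-(2+r_-)$. This proves the inequalities. Also $\mu'=h\cdot(\partial_\lambda A)v$. Expanding the squares gives
\[
Q_0(x)=(h_1^2,h_2^2,h_3^2)\cdot Ax+2r_-x_3-2\mu\sum_jh_j^2x_j,
\]
so $Q_0(v)=2r_-v_3$ when $\mu=0$. Finally $Ax^*=O(|x^*|^2)$, so $x^*/(h\cdot x^*)\to v$, and \eqref{hdrift} gives $h\cdot x^*\sim\mu/\alpha$.
\end{proof}

The right-hand side of the equation for $y$ has slope at most $-r_-$ on $[0,1]$. So $(\partial_t+L)(y_t-y(t))^2\le-2r_-(y_t-y(t))^2+C/N$, and for all $t\ge0$,
\begin{equation}\label{env}
|y(t)-y^*|\le|\eta_0|e^{-r_-t},\qquad\EE(y_t-y(t))^2\le C/N.
\end{equation}
The first bound gives $(\log\EE[h\cdot B_t])'=\mu+O(|\eta_0|e^{-r_-t})$. Thus the limit $H$ exists, $H\asymp|X_0|$, and
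\begin{equation}\label{Hrate}
\EE[h\cdot B_t]=He^{\mu t}\exp\bigl(O(|\eta_0|e^{-r_-t})\bigr).
\end{equation}

We use the following part of \cite[Theorem 2.2]{FED}. For fixed $\lambda>\lambda_c$ and $\delta>0$ there are $T,\gamma>0$ such that, for large $N$ and any state with $|x_0|\ge\delta$,
\begin{equation}\label{FEDbound}
\PP\bigl(|z_t-z^*|\le\delta\text{ for }T\le t\le e^{\gamma N}\bigr)\ge1-e^{-\gamma N}.
\end{equation}

\begin{lemma}\label{confine}
Let $\delta>0$ and suppose $\lambda_c<\infty$.
\begin{itemize}
\item[(a)] If $\lambda_\infty>\lambda_c$, then \eqref{FEDbound} holds along the sequence $\lambda_N$, with $z^*=z^*(\lambda_\infty)$.
\item[(b)] There are $\lambda_1>\lambda_c$ and $T,\gamma>0$ such that, for $\lambda\le\lambda_1$ and from any state, the probability that $|z_t|\le\delta$ for $T\le t\le e^{\gamma N}$ tends to $1$. If $z_0\to0$ we may take $T=0$.
\end{itemize}
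\end{lemma}

\begin{proof}
In the graphical construction the partnerships do not depend on the infection, and $V_t$ increases with $V_0$ and with $\lambda$. Hence so do $x_1$, $x_2+x_3$ and $x_3$. For (a), bound the process between copies with fixed rates just below and just above $\lambda_\infty$. For (b), bound it above by a copy with all sites infectious and a rate $\lambda_1$ for which $|z^*(\lambda_1)|$ is small. If $z_0\to0$, use Kurtz's theorem on $[0,T]$.
\end{proof}

\section{Microscopic behaviour}\label{secmicro}

We compare $X$ and $B$ through their generating functions. First we need estimates for $B$ that are uniform near $\lambda_c$. For $\zeta\in(0,1]$, let $1-\theta_j(t)$ be the value of $\EE(1-\zeta)^{|B_t|}$ when $B_0=e_j$ and $y_0=y^*$, with $0^0=1$. The backward equation is
\[
\theta'=A^\top\theta-r_-\theta_1^2e_3,\qquad\theta(0)=\zeta(1,1,1).
\]
Put $n(t)=v\cdot\theta(t)$ and $\tilde\beta(t)=\beta\,(\theta_1(t)/n(t))^2$.

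\begin{lemma}\label{ode}
Uniformly in $\zeta$ and $t$, we have $\theta_j(t)\asymp n(t)$ and
\begin{equation}\label{nformula}
\frac1{n(t)}=\frac{e^{-\mu t}}{n(0)}+\int_0^te^{-\mu(t-s)}\tilde\beta(s)\,ds.
\end{equation}
Moreover $n(t)$, $\theta(t)/n(t)-h$ and $\tilde\beta(t)-\beta$ are all $O(\mu_++1/(1+t))$.
\end{lemma}

\begin{proof}
Write the equation as $\theta'=M(t)\theta$, where $M(t)$ is $A^\top$ with the entry $2r_-$ replaced by $r_-(2-\theta_1)\ge r_-$. This matrix is bounded and uniformly irreducible, with nonnegative off-diagonal entries. So all entries of its propagator over a unit time are $\asymp1$. Since the coordinates of $\theta(0)$ are equal, $\theta_j\asymp n$ and $\tilde\beta\asymp1$.

Next, $n'=\mu n-\tilde\beta n^2$, which gives \eqref{nformula} and the bound on $n$. The vector $\varphi=\theta/n-h$ is orthogonal to $v$ and satisfies $\varphi'=(A^\top-\mu)\varphi+O(n)$. On $v^\perp$ the semigroup of $A^\top-\mu$ decays exponentially. The bounds on $\varphi$ and $\tilde\beta-\beta$ follow.
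\end{proof}

For general $y_0$, fix a horizon $t$ and put $1-\vartheta_j(s)=\EE[(1-\zeta)^{|B_t|}\mid B_s=e_j]$ for $s\le t$.

\begin{lemma}\label{bp}
We have $\vartheta_j(s)=\theta_j(t-s)\exp(O(e^{-r_-s}))$. Along sequences of parameters, the following hold.
\begin{itemize}
\item[(a)] If $\mu<0$ and $|\mu|t\to\infty$, then $-\log\PP(B_t=0)\sim\kappa He^{\mu t}$. Here $\kappa\asymp|\mu|$, and $\kappa\sim|\mu|/\beta$ if $\mu\to0$.
\item[(b)] If $\mu>0$, $\mu t\to\infty$ and $\zeta e^{\mu t}/\mu\to\infty$, then $\EE(1-\zeta)^{|B_t|}=1-p_N+o(1)$. Also $p_N\to1$ if $\mu H\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The backward equation is now
\begin{equation}\label{back}
-\vartheta'=A^\top\vartheta-r_-\vartheta_1^2e_3+r_+(y(s)-y^*)(\vartheta_2-\vartheta_1)e_1.
\end{equation}
Extend $2\vartheta_1-\vartheta_1^2$ by the value $1$ for $\vartheta_1>1$. Then the system is cooperative, and its right-hand side is concave and vanishes at $0$. Let $k(s)=\exp(C\int_s^t|y(r)-y^*|\,dr)$. Since $\theta_1\asymp\theta_2$, the functions $k(s)\theta(t-s)$ and $\theta(t-s)/k(s)$ are a supersolution and a subsolution in reversed time. With \eqref{env}, this proves the first claim. In the same way, two solutions of \eqref{back} that agree within a constant factor at some time agree within that factor at all earlier times.

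(a) Take $\zeta=1$. Lemma~\ref{ode} gives
\[
\kappa^{-1}=1/n(0)+\int_0^\infty e^{\mu s}\tilde\beta(s)\,ds,
\]
the stated asymptotics of $\kappa$, and $\theta(t)\sim\kappa e^{\mu t}h$ when $|\mu|t\to\infty$. Fix $T$. On $[0,T]$ we have $\vartheta\to0$, so the quadratic term in \eqref{back} is negligible and $X_0\cdot\vartheta(0)\sim\vartheta(T)\cdot\EE B_T$. By the first claim and \eqref{Hrate}, this is $\kappa He^{\mu t}\exp(O(e^{-r_-T})+o(1))$. Let $T\to\infty$, and use $\PP(B_t=0)=\prod_j(1-\vartheta_j(0))^{X_{0,j}}$.

(b) Let $\theta^*$ be the vector of survival probabilities when $y_0=y^*$. It is the limit of $\theta$ at infinity when $\zeta=1$, so $\theta_j^*\asymp\mu$ by \eqref{nformula}. We claim that $\theta_j(t-T)\sim\theta_j^*$ for fixed $T$. If $\mu\to0$, Lemma~\ref{ode} shows that both are asymptotic to $\mu h_j/\beta$. If $\lambda_\infty>\lambda_c$, then \eqref{nformula} gives $\theta_j(t-T')\ge c$ for each fixed $T'$ and large $N$, with $c$ independent of $T'$. At the rate $\lambda_\infty$, all solutions started in $[c,1]^3$ converge uniformly to $\theta^*$ \cite[Chapter V]{AN}. The claim follows by continuous dependence on $\lambda$ over a long fixed time.

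So $\vartheta(T)$ and the vector of survival probabilities from time $T$ agree within a factor $\exp(O(e^{-r_-T})+o(1))$. Both are values of solutions of \eqref{back}, so the same is true at time $0$. Letting $T\to\infty$, we see that $\vartheta_j(0)$ is asymptotic to the survival probability of type $j$. This probability is $\asymp\mu$ and bounded away from $1$. Taking products over the initial particles proves (b), since $e^{-w(1+o(1))}-e^{-w}\to0$ uniformly in $w\ge0$.
\end{proof}

The next estimate holds in every phase and from every state.

\begin{lemma}\label{compare}
For $\zeta\in(0,1]$ and $t>0$,
\[
\bigl|\EE(1-\zeta)^{|X_t|}-\EE(1-\zeta)^{|B_t|}\bigr|\le\frac{Ct}{\sqrt N}+C\min\Bigl\{|x_0|\int_0^te^{\mu s}\,ds,\ \frac1N\int_0^t\frac{ds}{n(s)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume $t\le\sqrt N$. Let $F_s(X)=\prod_j(1-\vartheta_j(s))^{X_j}$, which is space-time harmonic for $B$. The jump rates of $X$ differ from those of $B$ only in transition 3, by $r_+(y_s-y(s)-x_1)X_1$, and in transition 4, by at most $r_+x_1X_1$. Write $n=n(t-s)$, so that $\vartheta_j(s)\asymp n$. Each of these two jumps changes $F_s$ by at most $Cne^{-cn|X|}$. Hence
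\begin{align*}
|(\partial_s+L)F_s|&\le C\bigl(|y_s-y(s)|+|x_s|\bigr)\,n|X_s|e^{-cn|X_s|}\\
&\le C|y_s-y(s)|+C\min\{|x_s|,1/(Nn)\}.
\end{align*}
Let $S$ be the time at which $\int_0^s|y_r-y(r)|\,dr$ reaches $1$. By \eqref{env}, $\PP(S\le t)\le Ct/\sqrt N$. By \eqref{hdrift},
\[
h\cdot x_s\,\exp\Bigl(-\mu s-C\int_0^s(|\eta_r|+1/N)\,dr\Bigr)
\]
is a supermartingale. So $\EE[|x_s|;s<S]\le C|x_0|e^{\mu s}$ for $s\le t$. Now apply Dynkin's formula up to $t\wedge S$, and use $0\le F_s\le1$.
\end{proof}

\section{Approximation by a logistic equation}\label{seclog}

In this section $\lambda_\infty=\lambda_c$. We treat two cases together.
\begin{itemize}
\item If $\sqrt N|\mu|\to\infty$ and $\mu$ has constant sign $a=\pm1$, put $\eps=|\mu|$ and $\sigma=0$.
\item If $\sqrt N\mu\to a\in\RR$, put $\eps=N^{-1/2}$ and $\sigma=1$.
\end{itemize}
Suppose $H/(N\eps)\to u\in[0,\infty]$, and consider
\begin{equation}\label{sde}
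dZ=(aZ-\alpha Z^2)\,dt+\sigma\sqrt{2\beta Z}\,dW,\qquad Z_0=u.
\end{equation}
For $\sigma=0$ the solution is given by $1/Z_t=e^{-at}/u+\alpha(1-e^{-at})/a$.

\begin{proposition}\label{logistic}
If $\sigma=0$, then $x_{t/\eps}/\eps\to Z_tv$ in probability for each $t>0$. If $\sigma=1$, then $\eps\tau$ converges in law to $T_{a,u}$.
\end{proposition}

The outline of the proof follows \cite{BDF}: descent from infinity, collapse onto the ray through $v$, and absorption. We replace their averaging argument by a quadratic correction to $h\cdot x$.

\begin{proof}
\emph{Step 1: the initial transient.} Let $T_N\to\infty$ slowly enough. By Lemma~\ref{confine}(b), $z_{T_N}\to0$ in probability. We claim that $h\cdot x_{T_N}/\eps\to u$ in probability.

If $u=0$, this follows from $\EE|X_T|\le e^{CT}|X_0|$. If $u=\infty$, it follows because the sites of $V_0$ avoid recovery during $[0,T]$ independently with probability $e^{-T}$. Otherwise $|X_0|\asymp N\eps\to\infty$ and $x_0\to0$. On $[0,T]$ the process $X/(N\eps)$ then satisfies the linear equation for $\EE B/(N\eps)$, up to a martingale of variance $O(1/(N\eps))$ and a drift error $O((|y_s-y(s)|+|x_s|+1/N)|X_s|/(N\eps))$. Gronwall's inequality and \eqref{Hrate} give the claim.

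We may therefore assume $z_0\to0$ and $h\cdot x_0/\eps\to u$. For fixed $T$, Lemma~\ref{confine}(b) and \eqref{env} then give
\begin{equation}\label{small}
\sup_{s\le T/\eps}|z_s|\to0\text{ in probability},\qquad\sup_s\EE\eta_s^2\to0,\qquad\EE\int_0^{T/\eps}\eta_s^2\,ds\to0.
\end{equation}

\emph{Step 2: a corrected coordinate.} Let $J$ be the Jacobian of $b$ at $z=0$ and $\lambda=\lambda_c$. It is block diagonal, with blocks $-(2\rho+r_-)$ and $A$. The operator $R\mapsto Jz\cdot\nabla R$ acts on the quadratic forms that vanish on $\{x=0\}$. Its eigenvalues are sums of an eigenvalue of $A$ and one of $J$, and $0$ is simple. So its range consists of the forms that also vanish at $(0,v)$. By the definition of $\alpha$, there is such an $R$ for which, at $\lambda_c$,
\[
Jz\cdot\nabla R=-r_+(h_2-1)\eta x_1+r_+(h_2-h_3/2)x_1^2-\alpha(h\cdot x)^2.
\]
Put $w=h\cdot x+R(z)$, with $h$ evaluated at $\lambda_N$. In a small neighbourhood $\cN$ of $0$ in $\cP$ we have $w=(1+O(|z|))\,h\cdot x$. Since $|\lambda-\lambda_c|=O(\eps)$ and $1/N=O(\eps^2)$, \eqref{hdrift} gives
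\begin{equation}\label{Lw}
Lw=\mu w-\alpha w^2+O\bigl(w(w^2+\eta^2+\eps^2)\bigr).
\end{equation}
The quadratic variation of $w$ grows at rate $N^{-1}Q_0(x)(1+O(|z|+\eps))$.

\emph{Step 3: the case $u<\infty$.} Put $Z^N_t=w(z_{t/\eps})/\eps$. Fix $M>u$, and let $S$ be the first time that $w\ge M\eps$ or $z\notin\cN$. Using the eigenvectors at $\lambda_c$, write $x^\perp=x-(h\cdot x)v$. Choose a positive definite form $P$ on $h^\perp$ with $Ax^\perp\cdot\nabla P\le-2cP$ at $\lambda_c$. Before $S$,
\[
LP(x^\perp)\le-cP+C|x|^2(|z|^2+\eps^2)+C|x|/N\le-cP+C_M\eps^2(\eps+\eta^2).
\]
By \eqref{small} it follows that, uniformly in $s$,
\begin{equation}\label{perp}
\EE\bigl[|x_s^\perp|^2;\,s<S\bigr]\le C_M\eps^2\bigl(e^{-cs}+o(1)\bigr).
\end{equation}
Now work up to time $T\wedge\eps S$. By \eqref{Lw} and \eqref{small}, the compensator of $Z^N$ differs from $\int_0^t(aZ^N-\alpha(Z^N)^2)\,ds$ by $o(1)$ in probability. By \eqref{perp}, $Q_0(v)=2\beta$ and $1/(N\eps^2)\to\sigma$, its predictable quadratic variation differs from $\int_0^t2\sigma\beta Z^N\,ds$ by $o(1)$ in probability. Its jumps are $O(1/(N\eps))=o(1)$. Equation \eqref{sde} has a unique nonexplosive solution, so $Z^N\Rightarrow Z$ locally uniformly, by \cite[Theorem 7.4.1]{EK}. With \eqref{perp}, this proves the assertion for $\sigma=0$, also at times $t_N\to t>0$.

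Let $\sigma=1$, and start from a state with $|X_0|\le C\delta\sqrt N$. Take $t=\sqrt{\delta N}$ and $\zeta=1$. Lemmas~\ref{ode} and~\ref{bp} give $\PP(B_t\ne0)\le C|X_0|n(t)=O(\sqrt\delta)$, and the error in Lemma~\ref{compare} is $O(\sqrt\delta)$. So, with probability $1-O(\sqrt\delta)$, $\eps\tau$ exceeds the first time that $Z^N\le\delta$ by at most $\sqrt\delta$. Letting $N\to\infty$ and then $\delta\to0$ gives $\eps\tau\Rightarrow T_{a,u}$.

\emph{Step 4: the case $u=\infty$.} Let $S_M$ be the first time that $w\le M\eps$ or $z\notin\cN$. If $M$ is large and $\cN$ is small, then convexity of $1/w$ and \eqref{Lw} give, before $S_M$,
\[
L(1/w)\ge-Lw/w^2\ge\alpha/2-C\eta^2/(M\eps).
\]
Up to and including $S_M$ we have $0<1/w\le2/(M\eps)$. By Dynkin's formula and \eqref{small},
\[
(\alpha/2)\,\EE[S_M\wedge(t/\eps)]\le(2+o(1))/(M\eps).
\]
Hence $\limsup_N\PP(\eps S_M>t)\le C/(Mt)$. At time $S_M$, $w/\eps\to M$ and $z\to0$ in probability, so Step 3 applies from then on with $u=M$. Now let $M\to\infty$. The hitting times $T_{a,M}$ converge in law to $T_{a,\infty}$. For $\sigma=0$, the solutions from $M$ converge to the solution from $\infty$ locally uniformly on $(0,\infty)$.
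\end{proof}

\section{Subcritical and critical behaviour}\label{secsub}

\begin{proposition}\label{sparse}
The approximation \eqref{bpapprox} holds if $\sqrt N\mu\to-\infty$ and $H=o(N|\mu|)$. It also holds if $\sqrt N\mu$ is bounded and $H=o(\sqrt N)$.
\end{proposition}

\begin{proof}
Let $t_N=|\mu|^{-1}\log(N\mu^2)$ in the first case and $t_N=(H\sqrt N)^{1/2}$ in the second. In both cases $t_N=o(\sqrt N)$ and $|x_0|\int_0^{t_N}e^{\mu s}\,ds\to0$. By Lemma~\ref{compare} with $\zeta=1$, the supremum in \eqref{bpapprox} over $t\le t_N$ tends to $0$.

It remains to check that $\PP(B_{t_N}\ne0)\to0$, since both distribution functions are then close to $1$ after $t_N$. In the first case this probability is $O(H/(N|\mu|))$, by Lemma~\ref{bp}(a). In the second it is $O(Hn(t_N))=O(H/\sqrt N+H/t_N)$.
\end{proof}

Propositions~\ref{logistic} and~\ref{sparse} prove Theorem~\ref{thmcrit}. The Gumbel law comes from following the process down to the range of Proposition~\ref{sparse}.

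\begin{proof}[Proof of Theorem~\ref{thmsub}]
Only the second assertion remains. We may assume $H/(N|\mu|)\to u\in[0,\infty]$. If $u=0$, then $\Lambda\sim H$. Apply \eqref{bpapprox} and Lemma~\ref{bp}(a) at $t=(\log(\kappa H)+s)/|\mu|$ to get the result.

Suppose $u>0$, so that $\Lambda\asymp N|\mu|$. We claim that for each fixed $T$, $e^Th\cdot X_{T/|\mu|}/\Lambda$ converges in probability to a constant, which tends to $1$ as $T\to\infty$.

If $\lambda_\infty=\lambda_c$, this is Proposition~\ref{logistic}, because $e^TZ_T\to u/(1+\alpha u)$, read as $1/\alpha$ when $u=\infty$. If $\lambda_\infty<\lambda_c$, then $\bar x\ne0$. Along the solution of \eqref{mfe} from $\bar z$, $\eta$ decays exponentially, and by \eqref{hdrift} so does $x$. Since $(\log h\cdot x)'=\mu+O(|\eta|+|x|)$, the limit $\Gamma(\bar z)$ exists in $(0,\infty)$. The claim now follows from Kurtz's theorem.

Choose $T_N\to\infty$ slowly, and restart the process at time $T_N/|\mu|$. By the claim, \eqref{env} and \eqref{Hrate}, the new effective size is $H'=(1+o(1))\Lambda e^{-T_N}$ in probability. Then $H'=o(N|\mu|)$, and $|\mu|H'\to\infty$ if $T_N$ grows slowly enough. The case $u=0$ applies to the restarted process, and $T_N+\log(\kappa H')=\log(\kappa\Lambda)+o(1)$.
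\end{proof}

\section{Supercritical behaviour}\label{secsup}

Throughout this section $\sqrt N\mu\to\infty$.

\subsection{Approach to equilibrium}

Put $t_*=3\mu^{-1}\log(N\mu^2)$ and $\cG_\delta=\{z:|\eta|\le\delta,\ |x-x^*|\le\delta\mu\}$.

\begin{lemma}\label{approach}
Uniformly over initial configurations,
\begin{itemize}
\item[(a)] $\sup_{t\le t_*}|\PP(\tau>t)-\PP(B_t\ne0)|\to0$ and $\PP(B_{t_*}\ne0)=p_N+o(1)$;
\item[(b)] $\sup_{t\ge t_*}\PP(\tau>t,\ z_t\notin\cG_\delta)\to0$ for each $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{nformula}, $1/n(s)\le Ce^{-\mu s}/\zeta+C/\mu$. So for $t\le t_*$ the error in Lemma~\ref{compare} is at most $C/(N\mu\zeta)+o(1)$. Taking $\zeta=1$ and using Lemma~\ref{bp}(b) proves (a).

For (b), the Markov property lets us take $t=t_*$. Fix $\delta',T>0$ and let $t'=t_*-T/\mu$. Apply Lemmas~\ref{compare} and~\ref{bp}(b) at time $t'$, once with $\zeta=1/(\delta'N\mu)$ and once with $\zeta=1$. Subtracting gives
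\[
\EE\bigl[(1-\zeta)^{|X_{t'}|};\,X_{t'}\ne0\bigr]\le C\delta'+o(1),\qquad\zeta=1/(\delta'N\mu).
\]
Hence $\PP(0<|x_{t'}|\le\delta'\mu)\le C\delta'+o(1)$. If $T=T(\delta,\delta')$ is large, then from any state with $|x|\ge\delta'\mu$ the process is in $\cG_\delta$ a time $T/\mu$ later, with probability tending to $1$. For $\lambda_\infty>\lambda_c$ this is Lemma~\ref{confine}(a). For $\lambda_\infty=\lambda_c$ it follows from Proposition~\ref{logistic}, Lemma~\ref{eigen} and \eqref{env}. Let $\delta'\to0$.
\end{proof}

To prove the first part of Theorem~\ref{thmsup}, it is now enough to find $m=m(N)$ with $t_*=o(m)$ such that, uniformly over initial configurations,
\begin{equation}\label{goal}
\PP(\tau>tm)=p_Ne^{-t}+o(1)\qquad\text{for each }t>0.
\end{equation}
Indeed, \eqref{goal} gives $\PP(\tau>m)\le1/2$ from every state when $N$ is large. So $\tau/m$ is uniformly integrable, $\EE\tau=(p_N+o(1))m$, and $m_N\sim m$ by Lemma~\ref{bp}(b). The uniform approximation of $\PP(\tau>t)$ follows from Lemma~\ref{approach}(a), \eqref{goal} and monotonicity in $t$.

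\subsection{Away from the critical value: $\lambda_\infty>\lambda_c$}

In this subsection $z^*$ and $q_k$ are evaluated at $\lambda_\infty$. The arguments are versions of the classical ones for exit from a domain \cite{FW,BP}. We give them in full because the rates vanish on the boundary of $\cP$.

Transmission can be generated by a rate $\lambda$ clock at each site. If every site of $V_0$ recovers before time $1$ and before its own clock rings, then $\tau\le1$. Thus
\begin{equation}\label{kill}
\PP(\tau\le1)\ge e^{-C|V_0|}.
\end{equation}
Let $o$ be a state within $O(1/N)$ of $z^*$, and let $T_o$ be its hitting time.

\begin{lemma}\label{recur}
For each $\delta>0$, $\sup_z\PP_z(\tau\wedge T_o>e^{\delta N})\to0$.
\end{lemma}

\begin{proof}
Each of the vectors $\pm(2,0,0,0)$ and $\pm(0,e_j)$ is a sum of jumps $\ell_k$. To see this, use $\ell_1,\ell_2,\ell_5,\ell_6,\ell_7,\ell_8$ together with $\ell_3+\ell_7+\ell_{10}=(0,e_1)$ and $\ell_3+\ell_8=(0,e_2-e_1)$. So for small $\delta'$, any state within $\delta'$ of $z^*$ is joined to $o$ by at most $C\delta'N$ jumps that stay within $C\delta'$ of $z^*$. All rates there are $\asymp N$, so the chain follows this path within time $1$ with probability at least $e^{-C\delta'N}$.

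Use \eqref{kill} if $|x|\le\delta'$, and Lemma~\ref{confine}(a) otherwise. We get $\PP_z(\tau\wedge T_o\le T)\ge e^{-C\delta'N}$ for all $z$, with $T=T(\delta')$ and $C$ independent of $\delta'$. Take $C\delta'<\delta$ and iterate.
\end{proof}

\begin{proposition}\label{expo}
If $\lambda_\infty>\lambda_c$, then \eqref{goal} holds with some $m\ge e^{\gamma N}$, $\gamma>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{confine}(a), choose $\gamma$ so that $\PP_z(\tau\le e^{\gamma N})\to0$ uniformly over $|x|\ge|x^*|/2$. Let $t_0=e^{\gamma N/2}$, $S(t)=\PP_o(\tau>t)$ and $\pi(z)=\PP_z(T_o\le t_0)$. By Lemma~\ref{recur}, uniformly in $z$ and $t\ge t_0$,
\[
\pi(z)S(t)\le\PP_z(\tau>t)\le\pi(z)S(t-t_0)+o(1).
\]
For $t\ge t_0$, conditioning at time $t-t_0$ gives
\[
S(t)\le\EE_o\pi(z_{t-t_0})+o(1),\qquad S(t+t_0)\ge\EE_o\pi(z_{t-t_0})\,S(2t_0).
\]
Since $S(2t_0)\to1$, we get $S(t+t_0)=S(t)+o(1)$ uniformly in $t\ge0$. Therefore
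\begin{equation}\label{factor}
\PP_z(\tau>t)=\pi(z)S(t)+o(1)\qquad\text{uniformly in $z$ and $t\ge t_0$.}
\end{equation}
Taking $t=t_0$ gives $\pi(z)=\PP_z(\tau>t_0)+o(1)$. This is $p_N+o(1)$, by Lemma~\ref{approach} and the choice of $\gamma$. It also gives $\EE_o\pi(z_s)=S(s)+o(1)$. Averaging \eqref{factor} over $z=z_s$, we obtain $S(s+t)=S(s)S(t)+o(1)$ uniformly in $s\ge0$ and $t\ge t_0$.

Define $m$ by $S(m)=1/e$, so that $m\ge e^{\gamma N}$ for large $N$. Then $S(tm)\to e^{-t}$ for rational $t>0$, and by monotonicity for all $t>0$. Now \eqref{factor} gives \eqref{goal}.
\end{proof}

A \emph{control} is a piecewise constant function $j:[0,T]\to(0,\infty)^{10}$ for which the path $\phi(t)=z^*+\int_0^t\sum_kj_k\ell_k\,ds$ stays in the interior of $\cP$. Its \emph{cost} is
\[
\int_0^T\sum_k\Bigl(j_k\log\frac{j_k}{q_k(\phi)}-j_k+q_k(\phi)\Bigr)\,dt.
\]
For $z$ in the interior of $\cP$, let $\cW(z)$ be the infimum of the cost over all $T\ge0$ and all controls with $\phi(T)=z$. Define
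\begin{equation}\label{Udef}
U(\lambda_\infty)=\lim_{\delta\downarrow0}\ \inf\{\cW(z):|x|\le\delta\}.
\end{equation}
We also need the Hamiltonian
\[
\cH(z,p)=\sum_kq_k(z)\bigl(e^{\ell_k\cdot p}-1\bigr),\qquad p\in\RR^4.
\]

\begin{proposition}\label{exponent}
If $\lambda_\infty>\lambda_c$, then $N^{-1}\log m_N\to U(\lambda_\infty)\in(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Suppose $U<\infty$, and take a control of cost at most $U+\delta$ that ends in $\{|x|\le\delta\}$. Start from $o$, and change the measure so that jump $k$ has rate $Nj_k(t)$ while the chain is in a thin tube around $\phi$. Under the new measure, the law of large numbers shows that the chain follows $\phi$. It also shows that $N^{-1}$ times the log-likelihood ratio converges in probability to the cost. So $\PP_o(|x_T|\le2\delta)\ge e^{-N(U+2\delta)}$ for large $N$. By \eqref{kill} and Lemma~\ref{recur}, from any state,
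\[
\PP(\tau\le e^{\delta N}+T+1)\ge e^{-N(U+C\delta)}.
\]
Hence $\limsup N^{-1}\log m_N\le U$.

\emph{Lower bound.} Every vector is a combination of the $\ell_k$ with positive coefficients. So $\cW$ is finite and locally Lipschitz in the interior of $\cP$, and $\cW(z^*)=0$. At a point of differentiability, extend a nearly optimal control for a short time by $j_k=q_k(z)e^{\ell_k\cdot\nabla\cW(z)}$. This gives $\cH(z,\nabla\cW(z))\le0$.

For small $\epsilon>0$ put $z^\epsilon=(1-\epsilon)z+\epsilon z^*$. Each $q_k$ is a product of at most two affine functions that are nonnegative on $\cP$. So $q_k(z^\epsilon)\ge(1-\epsilon)^2q_k(z)$, and $q_k(z^\epsilon)$ is bounded away from $0$. Hence there is $r\in(0,\epsilon)$ such that every $z'$ within $r$ of $z^\epsilon$ is interior and satisfies $(1-3\epsilon)q_k(z)\le q_k(z')\le q_k(z)+C\epsilon$. For almost every such $z'$,
\[
\sum_kq_k(z)e^{\ell_k\cdot\nabla\cW(z')}\le\frac1{1-3\epsilon}\sum_kq_k(z')\le\sum_kq_k(z)+C\epsilon.
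\]
Let $\cW_r$ be a mollification of $\cW$ at scale $r$, and put $f(z)=\cW_r(z^\epsilon)/(1-\epsilon)$. By convexity in $p$, $\cH(z,\nabla f)\le C\epsilon$ on all of $\cP$. Thus $Le^{Nf}\le CN\epsilon\,e^{Nf}$ for large $N$.

Fix $M<U$, and choose $\delta<|x^*|/2$ so that $\cW\ge M$ on $\{|x|\le2\delta\}$. Let $D$ be the ball of small radius $\delta'$ around $z^*$. By iterating Lemma~\ref{confine}(a), choose $T$ so that, from any state, the chain avoids $D\cup\{|x|\le\delta\}$ during $[1,T]$ with probability at most $e^{-MN}$. For small $\epsilon$ we have $f\ge M$ on $\{|x|\le\delta\}$ and $f\le C\delta'$ on $D$. The maximal inequality for supermartingales then shows that, from $D$, the chain reaches $\{|x|\le\delta\}$ by time $T$ with probability at most $e^{-N(M-C\delta'-C\epsilon T)}$. Take $\epsilon\le\delta'/T$. Except with probability $2e^{-N(M-C\delta')}$, the chain started in $D$ is alive and in $D$ again at some time in $[1,T]$.

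Repeating this gives $\PP_o(\tau\le t)\le2(t+1)e^{-N(M-C\delta')}$. By \eqref{goal}, $\liminf N^{-1}\log m_N\ge U$. Finally, $U<\infty$ because \eqref{kill} gives $m_N\le e^{CN}$, and $U>0$ by the upper bound and Proposition~\ref{expo}.
\end{proof}

\subsection{The Hamilton--Jacobi equation}

To find the prefactor we solve $\cH(z,\nabla\Phi)=0$ near the bifurcation point, and then correct the solution to the next order in $1/N$. That the Hamiltonian system has a slow planar part near such a point is familiar from formal calculations, for example in \cite{KM}. We need an exact solution on a full neighbourhood.

We use the centre-stable manifold theorem and its strong stable foliation in the following global form \cite{HPS,Van,CLL}. Let a linear vector field on $\RR^d$ have spectral subspaces $E^s,E^c,E^u$. Fix $k\ge1$ and a small $\varrho>0$. Add a compactly supported $C^{k+2}$ field that vanishes together with its derivative at $0$, and whose Lipschitz constant is small enough. Then:
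\begin{itemize}
\item The points whose forward orbits are $O(e^{\varrho t})$ form an invariant $C^k$ graph $\cM$ over $E^c\oplus E^s$, tangent to this space at $0$. Vectors tangent to $\cM$ grow like $O(e^{\varrho t})$ under the flow.
\item Call two points of $\cM$ equivalent if the distance between their forward orbits is $O(e^{-2\varrho t})$. The classes are the leaves of a $C^k$ foliation of $\cM$, and the leaf through $0$ is tangent to $E^s$. Vectors tangent to leaves decay like $O(e^{-2\varrho t})$.
\end{itemize}

In this subsection $\nu=\lambda-\lambda_c$, and $\hat h=(0,h)$, $\hat v=(0,v)$, $\alpha$, $\beta$, $\mu'$ are evaluated at $\lambda_c$. For a function $\xi$ of $z$, put $d_k=\ell_k\cdot\nabla\xi$, $d_k'=\ell_k\cdot\nabla^2\xi\,\ell_k$ and
\[
R[\xi]=\sum_k\Bigl(\hat q_k\int_0^{d_k}e^{\xi t}\,dt+\frac{q_k}2\,d_k'e^{\xi d_k}+\frac{q_k}2\int_0^{d_k}t^2e^{\xi t}\,dt\Bigr).
\]
If $\xi$ is constant on $\{x=0\}$, then $R[\xi]$ vanishes there.

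\begin{lemma}\label{HJ}
There is a $C^5$ function $\xi(z,\nu,\iota)$ near the origin of $\RR^4\times\RR^2$ that does not depend on $\eta$ when $x=0$, and satisfies
\begin{gather}
\xi=(\alpha\,\hat h\cdot z-\mu'\nu)/\sqrt{\alpha\beta}+O(|z|^2+\nu^2+|\iota|),\label{xilin}\\
\sum_kq_k\int_0^{d_k}e^{\xi t}\,dt+\iota R[\xi]=O(\iota^2|x|).\label{xieq}
\end{gather}
\end{lemma}

\begin{proof}
We first take $\iota=0$. Each step below loses a bounded number of derivatives, so we start with a large order of smoothness and call all the functions smooth.

\emph{Step 1: the manifold.} Write $p=(p_0,p_x)$. The quadratic part of $\cH$ at $(z,p,\nu)=0$ is $\cH_2=p\cdot Jz+c_0p_0^2$, with $J$ as in Section~\ref{seclog} and $c_0$ a constant. The remainder $\cH-\cH_2$ is of third order. Multiply it by a cutoff supported in a small ball in $(z,p,\nu)$, and call the resulting Hamiltonian $\tilde\cH$. Its vector field, together with $\nu'=0$, satisfies the hypotheses above, with
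\[
E^c=\{(u\hat v,s\hat h,\nu)\},\qquad E^s=\{(z,0,0):\hat h\cdot z=0\}.
\]
Near $0$, $\cM$ is therefore a graph $p=P(z,s,\nu)$, where $s=\hat v\cdot p$ and $P-s\hat h$ is of second order.

Both $\cH$ and $\cH_2$ vanish on the Lagrangian subspaces $\{p=0\}$ and $\{x=0,\,p_0=0\}$. So $\tilde\cH$ does too, and these subspaces are invariant. The centre-stable manifolds of the flows restricted to them lie in $\cM$. They are parametrized by $(z,\nu)$ and by $(\eta,s,\nu)$, respectively. Hence
\begin{equation}\label{Pzero}
P=0\ \text{ when }s=0,\qquad P_0=0\ \text{ when }x=0.
\end{equation}

The flow preserves $\nu$, $\tilde\cH$ and the symplectic form, and $\nabla\tilde\cH$ grows at most linearly. Comparing the rates $e^{\varrho t}$ and $e^{-2\varrho t}$ gives two facts. First, $\nu$ and $\tilde\cH$ are constant on each leaf. Second, for fixed $\nu$, vectors tangent to a leaf are symplectically orthogonal to all vectors tangent to $\cM$.

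\emph{Step 2: the zero set.} The slice $\{z=u\hat v\}$ of $\cM$ has coordinates $(u,s,\nu)$ and is transverse to the leaves near $0$. By \eqref{Pzero}, $\cH$ vanishes on the slice when $s=0$ and when $u=0$. So it equals $us\,\Psi(u,s,\nu)$ with $\Psi$ smooth. On the slice $\cH_2=c_0P_0^2$ is of fourth order. The cubic terms of $\cH$ come from \eqref{hdrift} and $Q_0$, and by Lemma~\ref{eigen} they equal $s(\mu'\nu u-\alpha u^2)+\beta s^2u$. Thus $\Psi=\mu'\nu-\alpha u+\beta s$ up to second order.

Extend $\Psi$ to a neighbourhood of $0$ in $\cM$ by making it constant on leaves. Its linear part is then $\mu'\nu-\alpha\hat h\cdot z+\beta s$. By the implicit function theorem its zero set is a graph
\[
s=S(z,\nu)=(\alpha\,\hat h\cdot z-\mu'\nu)/\beta+O(|z|^2+\nu^2),
\]
and $\cH=0$ on this graph. For fixed $\nu$ the graph has dimension four and is a union of three-dimensional leaves. By the second fact above, the symplectic form vanishes on it. Therefore $P(z,S(z,\nu),\nu)=\nabla\Phi(z,\nu)$ for a smooth $\Phi$, and $\cH(z,\nabla\Phi)=0$.

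\emph{Step 3: the coordinate.} By \eqref{Pzero}, $\Phi$ is constant on $\{x=0\}$, and $\nabla\Phi=0$ on the hypersurface $\{S=0\}$. Normalize $\Phi$ to vanish on that hypersurface. We have $\hat v\cdot\nabla\Phi=S$, and $\hat v\cdot\nabla S=\alpha/\beta$ at the origin. Integrating along $\hat v$ gives $\Phi=S^2\Theta/2$, with $\Theta$ smooth and $\Theta(0)=\beta/\alpha$.

Put $\xi=S\sqrt\Theta$. Then \eqref{xilin} holds. On $\{x=0\}$ the function $\xi^2$ is independent of $\eta$, and by continuity so is $\xi$. Dividing $\cH(z,\xi\nabla\xi)=0$ by $\xi$ gives \eqref{xieq} at $\iota=0$, by continuity also where $\xi=0$.

\emph{Step 4: the correction.} Call this solution $\xi^0$, and put $\tilde R=R[\xi^0]/(\hat v\cdot\nabla\xi^0)$, which vanishes on $\{x=0\}$. Add to $\tilde\cH$ the term $\iota\,(\hat v\cdot p)\,\tilde R(z,\nu)$, multiplied by a cutoff in $(z,p,\nu,\iota)$ with small support. This term is of third order and vanishes on both Lagrangian subspaces. So Steps 1--3 apply with the pair of parameters $(\nu,\iota)$, and the linear part of $\Psi$ changes only by a multiple of $\iota$. We obtain $\xi(z,\nu,\iota)$ with
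\[
\sum_kq_k\int_0^{d_k}e^{\xi t}\,dt+\iota\,(\hat v\cdot\nabla\xi)\,\tilde R=0.
\]
At $\iota=0$ the flow is unchanged. Since $\cM$ and its leaves are characterized by growth rates, $\xi(\cdot,\cdot,0)=\xi^0$. Hence $R[\xi]-(\hat v\cdot\nabla\xi)\tilde R$ vanishes both when $\iota=0$ and when $x=0$. It is therefore $O(|\iota||x|)$, which gives \eqref{xieq}.
\end{proof}

\subsection{Near the critical value: $\lambda_N\le\lambda_1$}

Put $\xi_0=-\xi(0,\nu,0)$, $\xi_1=-\partial_\iota\xi(0,\nu,0)$ and $Q=\sum_kq_kd_k^2$. Let $Q^*$ be the value of $Q$ at $z^*$ with $\iota=0$, and define
\[
K(\lambda)=\frac{2\sqrt{2\pi}\,e^{\xi_0\xi_1}}{Q^*\xi_0}.
\]
By \eqref{xilin}, for $z\in\cP$ near $0$,
\[
Q=(\alpha/\beta)\,Q_0(x)\bigl(1+O(|z|+|\nu|+|\iota|)\bigr).
\]
With Lemma~\ref{eigen} this gives, as $\lambda\downarrow\lambda_c$,
\begin{equation}\label{asym}
\xi_0=\mu/\sqrt{\alpha\beta}+O(\mu^2),\qquad Q^*\sim2\mu,\qquad K\sim\sqrt{2\pi\alpha\beta}\,\mu^{-2}.
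\end{equation}

\begin{proposition}\label{sharp}
There is $\lambda_1>\lambda_c$ such that, if $\lambda_N\le\lambda_1$, then \eqref{goal} holds with some $m\sim K(\lambda_N)N^{-1/2}e^{N\xi_0^2/2}$.
\end{proposition}

\begin{proof}
Take $\iota=1/N$. On $\{x=0\}$ the function $\xi$ equals $-\xi_N$, where $\xi_N=\xi_0+\xi_1/N+O(N^{-2})\sim\xi_0$. Choose a small neighbourhood $\cN$ of $0$ in $\cP$. For small $\nu$ and large $N$, $|\xi|$ is small on $\cN$ and $Q\asymp|x|\asymp\xi+\xi_N$ there. Take $\lambda_1$ and $\gamma$ from Lemma~\ref{confine}(b) for a ball in $\cN$. Decrease $\lambda_1$ so that $z^*$ is well inside $\cN$, $\xi_0\asymp\mu$, $Q^*\asymp\mu$ and $\xi_0^2<\gamma$.

\emph{Step 1: two test functions.} Let $\chi(r)=1/(1+r^2/\xi_0^2)$ and
\[
G_\pm(r)=e^{Nr^2/2}\int_r^\infty e^{-Nt^2/2\pm(t-r)/\sqrt N}\chi(t)\,dt,\qquad g_\pm(z)=\int_{-\xi_N}^{\xi(z)}G_\pm(r)\,dr.
\]
Then $g_\pm=0$ on $\{x=0\}$. Recall that $N\xi_0^2\to\infty$. On $[-\xi_N,-\xi_0/2]$ we have $G_\pm(r)\sim\sqrt{2\pi/N}\,e^{Nr^2/2}$, and the integral of $G_\pm$ over this interval is asymptotic to
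\[
g_\infty=\sqrt{2\pi/N}\;e^{N\xi_N^2/2}/(N\xi_0).
\]
For $r\ge-\xi_0/2$ we have $G_\pm(r)\le CN^{-1/2}e^{N\xi_0^2/8}\chi(r)$, whose integral is $o(g_\infty)$. So $0\le g_\pm\le(1+o(1))g_\infty$ on $\cN$, and $g_\pm\sim g_\infty$ uniformly where $\xi\ge-\xi_0/2$.

\emph{Step 2: the generator.} We have $G_\pm'=(Nr\mp N^{-1/2})G_\pm-\chi$ and $|\chi'/\chi|\le1/\xi_0=o(N)$. Variation of constants gives, for bounded $t$,
\[
G_\pm(\xi+t/N)=G_\pm(\xi)\exp\Bigl(\xi t+\frac{t^2}{2N}\mp\frac t{N^{3/2}}\Bigr)-\frac tN\,\chi(\xi)\bigl(1+O(|\xi|)+o(1)\bigr).
\]
Jump $k$ changes $\xi$ by $D_k/N$, where $D_k=d_k+d_k'/(2N)+O(\omega_k/N^2)$ and $d_k,d_k'=O(\omega_k)$. It changes $g_\pm$ by $N^{-1}\int_0^{D_k}G_\pm(\xi+t/N)\,dt$. Multiply by $Nq_k+\hat q_k$, sum over $k$ and use \eqref{omega}. This gives
\begin{align*}
Lg_\pm={}&G_\pm(\xi)\Bigl[\sum_kq_k\int_0^{d_k}e^{\xi t}\,dt+\frac{R[\xi]}N\mp\frac1{N^{3/2}}\sum_kq_k\int_0^{d_k}te^{\xi t}\,dt+O\Bigl(\frac{|x|}{N^2}\Bigr)\Bigr]\\
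&-\frac{\chi(\xi)Q}{2N}\bigl(1+O(|\xi|)+o(1)\bigr).
\end{align*}
By \eqref{xieq}, the first two terms in the bracket sum to $O(|x|/N^2)$. The sum in the third term is at least $Q/4\ge c|x|$. So for large $N$ the bracket is nonpositive for $g_+$ and nonnegative for $g_-$. Thus on $\cN$,
\begin{equation}\label{subsuper}
Lg_+\le-\frac{\chi Q}{2N}\bigl(1-C|\xi|-o(1)\bigr),\qquad Lg_-\ge-\frac{\chi Q}{2N}\bigl(1+C|\xi|+o(1)\bigr).
\end{equation}

\emph{Step 3: the values near equilibrium.} At $z^*$ we have $\sum_kq_kd_k=b\cdot\nabla\xi=0$. So \eqref{xieq} with $\iota=0$ gives $\sum_kq_k\int_0^{d_k}(e^{\xi t}-1)\,dt=0$ at that point. Each nonzero term has the sign of $\xi$, and $Q^*>0$. Hence $\xi(z^*,\nu,0)=0$.

The $\eta$-derivatives of $\xi$ and $Q$ are $O(|x|)$. It follows that on $\cG_\delta$,
\[
\xi=O(\delta\mu)+o(\mu),\qquad\chi Q=Q^*\bigl(1+O(\delta)+o(1)\bigr).
\]
Everywhere on $\cN$ we have $\chi Q\le C\chi(\xi)(\xi+\xi_N)\le CQ^*$, and $Q=0$ after extinction.

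\emph{Step 4: conclusion.} Let $m=2Ng_\infty/Q^*$. This has the stated asymptotics, and $t_*\ll m\ll e^{\gamma N}$. Fix $T$ and write $S(t)=\PP(\tau>t)$. With probability tending to $1$, the chain stays in $\cN$ during $[t_*,Tm]$. We stop it if it leaves. By Lemma~\ref{approach}(b) and Steps 1 and 3, uniformly for $t\in[t_*,Tm]$,
\[
\EE g_\pm(z_t)=g_\infty\bigl(S(t)+o(1)\bigr).
\]
For the same reasons, both right-hand sides of \eqref{subsuper}, taken to be $0$ after stopping, have expectation $-(g_\infty/m)(S(t)+o(1))$. Dynkin's formula for $g_+$ and for $g_-$ gives the two inequalities in
\[
S(t)=S(t_*)-\frac1m\int_{t_*}^tS(s)\,ds+o(1).
\]
By Lemma~\ref{approach}(a), $S(t_*)=p_N+o(1)$. Gronwall's inequality now gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsup}]
Proposition~\ref{expo} gives \eqref{goal} when $\lambda_\infty>\lambda_c$, and Proposition~\ref{sharp} gives it when $\lambda_\infty=\lambda_c$. This proves the first part, and Proposition~\ref{exponent} is the second. For fixed $\lambda\in(\lambda_c,\lambda_1]$, comparing Propositions~\ref{exponent} and~\ref{sharp} shows that $U(\lambda)=\xi_0^2/2$. The third part now follows from Proposition~\ref{sharp} and \eqref{asym}.
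\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} Andersson, H. and Djehiche, B. (1998). A threshold limit theorem for the stochastic logistic epidemic. \emph{J. Appl. Probab.} \textbf{35} 662--670.

\bibitem{AN} Athreya, K. B. and Ney, P. E. (1972). \emph{Branching Processes}. Springer.

\bibitem{BC} Ball, F. and Clancy, D. (2023). Asymptotic persistence time formulae for multitype birth--death processes. \emph{J. Appl. Probab.} \textbf{60}.

\bibitem{BDF} Basak, A., Durrett, R. and Foxall, E. (2018). Diffusion limit for the partner model at the critical value. \emph{Electron. J. Probab.} \textbf{23}. arXiv:1705.06954.

\bibitem{BHL} Brightwell, G., House, T. and Luczak, M. (2018). Extinction times in the subcritical stochastic SIS logistic epidemic. \emph{J. Math. Biol.} \textbf{77}. arXiv:1312.7449.

\bibitem{BP} Britton, T. and Pardoux, E. (2018). Stochastic epidemics in a homogeneous community. arXiv:1808.05350.

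\bibitem{CCM} Chazottes, J.-R., Collet, P. and M\'el\'eard, S. (2019). On time scales and quasi-stationary distributions for multitype birth-and-death processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55}. arXiv:1702.05369.

\bibitem{CLL} Chow, S.-N., Lin, X.-B. and Lu, K. (1991). Smooth invariant foliations in infinite dimensional spaces. \emph{J. Differential Equations} \textbf{94} 266--291.

\bibitem{Cl} Clancy, D. (2024). Quasistationarity and extinction for population processes. arXiv:2412.07398.

\bibitem{DL} Dolgoarshinnykh, R. G. and Lalley, S. P. (2006). Critical scaling for the SIS stochastic epidemic. \emph{J. Appl. Probab.} \textbf{43} 892--898.

\bibitem{EK} Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem{Fcrit} Foxall, E. (2016). Critical behaviour of the partner model. \emph{Ann. Appl. Probab.} \textbf{26} 2824--2859.

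\bibitem{Flog} Foxall, E. (2021). Extinction time of the logistic process. \emph{J. Appl. Probab.} \textbf{58}. arXiv:1805.08339.

\bibitem{FED} Foxall, E., Edwards, R. and van den Driessche, P. (2016). Social contact processes and the partner model. \emph{Ann. Appl. Probab.} \textbf{26} 1297--1328.

\bibitem{FW} Freidlin, M. I. and Wentzell, A. D. (2012). \emph{Random Perturbations of Dynamical Systems}, 3rd ed. Springer.

\bibitem{HPS} Hirsch, M. W., Pugh, C. C. and Shub, M. (1977). \emph{Invariant Manifolds}. Lecture Notes in Math. \textbf{583}. Springer.

\bibitem{KM} Kamenev, A. and Meerson, B. (2008). Extinction of an infectious disease: a large fluctuation in a nonequilibrium system. \emph{Phys. Rev. E} \textbf{77}. arXiv:0801.4900.

\bibitem{Lam} Lambert, A. (2005). The branching process with logistic growth. \emph{Ann. Appl. Probab.} \textbf{15} 1506--1535.

\bibitem{Van} Vanderbauwhede, A. (1989). Centre manifolds, normal forms and elementary bifurcations. \emph{Dynamics Reported} \textbf{2} 89--169.

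\end{thebibliography}

\end{document}
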